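# Small models for progressive PCTL fragments via random words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodil and Kučera proved that every finitely satisfiable formula of a progressive PCTL fragment has a model of doubly exponential size whose non-bottom components are simple loops with one exit state. They deduced that finite satisfiability for such a fragment is in 2-EXPSPACE. We give a short, self-contained proof. A random run of any finite model spells a short word over a small alphabet, and the prefix tree of this random word gives the required model. The same argument improves the bounds to singly exponential size in the length of the formula, and to EXPTIME.

## 1. Introduction

### Known results

Finite satisfiability for the probabilistic logic PCTL is undecidable, even when F and G are the only temporal operators [6]. It is EXPTIME-complete for qualitative PCTL [1]. It is also decidable for step-bounded PCTL [3] and for several quantitative F,G-fragments [9].

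Chodil and Kučera introduced a semantic condition on fragments, *progressiveness*, and proved the following.

**Theorem A** ([4, Theorem 1]). *Let $\mathcal L$ be a progressive fragment. Every finitely satisfiable $\psi\in\mathcal L$ with $a$ subformulas has a model with at most $a^{a^{a+5}}$ states in which every non-bottom strongly connected component (SCC) is a simple loop with one exit state. Finite satisfiability for $\mathcal L$ is in 2-EXPSPACE.*

I know of no better bounds and no simpler proof. The comparisons below refer to the full arXiv version of [4]. I did not have access to the full text of the journal version [5].

### What is new

We prove Theorem A under the same hypothesis, in a stronger form.

**Theorem B.** *Let $\mathcal L$ be a progressive fragment.*

1. *Every finitely satisfiable $\psi\in\mathcal L$ of length $n$ with $a$ subformulas has a model with at most $\min\{2^{a^4(n+1)},\,a^{a^{a+4}}\}$ states in which every non-bottom SCC is a simple loop with one exit state.*
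2. *Finite satisfiability for $\mathcal L$ is in EXPTIME. It is in 2-EXPTIME if the input is a circuit with shared subformulas.*

The proof in [4] assembles the model recursively. It prunes successors with Carathéodory's theorem, treats bottom SCCs by a separate construction, and solves a size recurrence in two specially designed parameters. The decision procedure then uses the existential theory of the reals.

None of these steps is needed here. We replace them with one object, a probability distribution on words of a fixed length. Runs that spell the same prefix are merged, which is harmless because a lower bound on a probability survives averaging. The size bound is a count of words. The conditions on the distribution are linear, so linear programming decides whether it exists.

Part 1 uses only elementary facts about finite Markov chains. Part 2 also uses the fact that feasibility of a rational system of linear inequalities is decidable in polynomial time [7].

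### Borrowed ideas

I keep three ideas from [4]:

- realizing a loop as a cycle with a small exit probability;
- observing a run when an eventuality is fulfilled;
- measuring progress first by G-formulas and then by F-formulas.

Keeping one witness per formula on a cycle appears in [9]. Taking probabilities of histories as unknowns is familiar from the sequence form of games [8]. Adding solutions of a homogeneous system to meet positivity conditions is standard in finite model reasoning [2, 10].

## 2. Definitions

This section restates the definitions of [4].

**Formulas.** State formulas $\varphi$ and path formulas $\Phi$ are given by

$$\varphi::=b\mid\neg b\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid P(\Phi)\rhd r,\qquad \Phi::=F\varphi\mid G\varphi .$$

Here $b$ is an atomic proposition, $\rhd\in\{\ge,>\}$ and $r\in[0,1]$. The constraints $\ge0$ and $>1$ are excluded. We abbreviate $P(F\varphi)\rhd r$ to $F_{\rhd r}\varphi$, and likewise for $G$. In inputs to algorithms, thresholds are rationals written in binary.

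Formulas are interpreted in Markov chains whose states are labelled by sets of atomic propositions. A run satisfies $F\varphi$ if some state on it satisfies $\varphi$, and $G\varphi$ if all its states do. Let $\Pr_s(\Phi)$ be the probability that a run from $s$ satisfies $\Phi$. Then $s\models P(\Phi)\rhd r$ means $\Pr_s(\Phi)\rhd r$. A *model* of $\psi$ is a chain in which some state satisfies $\psi$.

For a set $X$ of state formulas, $\mathrm{sub}(X)$ is the set of their state subformulas. We write $p(X)$ for the set of path formulas $\Phi$ such that $X$ contains some $P(\Phi)\rhd r$.

The *length* $|\varphi|$ is the number of nodes in the syntax tree, where a literal or an operator $F_{\rhd r}$ or $G_{\rhd r}$ is one node. Put $|F\varphi|=|\varphi|+1$.

A *fragment* is a set of state formulas closed under taking subformulas and under replacing an outermost constraint by any constraint $\ge r'$.

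**Closure and update.** Let $s\models X$. The closure $C_s(X)$ is the least superset of $X$ that contains

- both conjuncts of each of its conjunctions;
- those disjuncts of each of its disjunctions that hold at $s$;
- $\varphi$, whenever it contains some $F_{\rhd r}\varphi$ and $s\models\varphi$.

The update $U_s$ replaces each member $P(\Phi)\rhd r$ of a set by $P(\Phi)\ge\Pr_s(\Phi)$. Put $UC_s(X)=U_s(C_s(X))$.

The set $Y=UC_s(X)$ holds at $s$ and satisfies $UC_s(Y)=Y$. Indeed, $Y\subseteq C_s(Y)\subseteq Y\cup C_s(X)$, and $U_s$ maps both ends of this chain of inclusions to $Y$.

**Loops.** For a nonempty sequence $\ell=L_1,\dots,L_k$ of sets of state formulas, write $\bigcup\ell$ and $\bigcap\ell$ for the union and intersection of its sets. The sequence is a *loop* if

- no $L_j$ contains both $b$ and $\neg b$;
- each $L_j$ contains both conjuncts of each of its conjunctions, and some disjunct of each of its disjunctions;
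- $G_{\rhd r}\varphi\in\bigcup\ell$ implies $\varphi\in\bigcap\ell$.

The set $\Delta(\ell)$ of obligations left open by the loop consists of

- every $G_{\rhd r}\varphi\in\bigcup\ell$;
- every $F_{\rhd r}\varphi\in\bigcup\ell$ with $\varphi\notin\bigcup\ell$;
- every $F_{\ge1}\varphi$ that lies in some $L_j$ with $\varphi\notin L_j\cup\dots\cup L_k$.

**Progressive fragments.** Let $\mathrm{cf}_s(Y)$ be the set of all $F\varphi\in p(Y)$ such that $s\not\models\varphi$ and some state $t$ reachable from $s$ has the following two properties:

- $t\models\varphi$;
- $\Pr_t(G\chi)<1$ for every $G\chi\in p(\mathrm{sub}(Y))$ with $\Pr_s(G\chi)<1$.

A fragment $\mathcal L$ is *progressive* if, for every state $s$ of a finite chain and every finite $X\subseteq\mathcal L$ with $s\models X$ and $X=UC_s(X)$, there is a *progress loop* for $(s,X)$. This is a loop $\ell$ of pairwise distinct subsets of $\mathrm{sub}(X)$ such that

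- **(P1)** some set of $\ell$ includes $X$;
- **(P2)** $s\models\Delta(\ell)$;
- **(P3)** $s\not\models\varphi$ for every $F\varphi\in p(\Delta(\ell))$;
- **(P4)** $\mathrm{cf}_s(\Delta(\ell))\subseteq\mathrm{cf}_s(X)$.

## 3. From a random word to a model

Fix a formula $\psi$, and put

$$\Sigma=\mathrm{sub}(\{\psi\}),\qquad \Pi=p(\Sigma),\qquad a=|\Sigma|,\qquad n=|\psi|,\qquad N=a^2n .$$

Since $\Sigma$ contains a literal, $|\Pi|<a$.

A *letter* is a loop of exactly $a$ subsets of $\Sigma$, with repetitions allowed. There are at most $2^{a^2}$ letters.

A possibly empty sequence of loops *meets* $F\varphi$ if $\varphi\in\bigcup\ell$ for some loop $\ell$ in it. It *meets* $G\varphi$ if $\varphi\in\bigcap\ell$ for every loop $\ell$ in it.

**Definition.** A *certificate* for $\psi$ is a random word $W_1\cdots W_N$ of letters with two properties. First, $\psi\in\bigcup W_1$ almost surely. Second, for every nonempty prefix $u=u_1\cdots u_i$ of positive probability and every formula $P(\Phi)\rhd r$ in $\Delta(u_i)$,

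$$\Pr\big(W_{i+1}\cdots W_N\text{ meets }\Phi\ \big|\ W_1\cdots W_i=u\big)\ \rhd\ r.\tag{1}$$

**Proposition 1.** *If $\psi$ has a certificate, then it has a model with at most $2^{a^4(n+1)}$ states in which every non-bottom SCC is a simple loop with one exit state.*

*Proof.* Choose $q\in(0,1)$ larger than every threshold $r<1$ in $\psi$. For each nonempty prefix $u=u_1\cdots u_i$ of positive probability, create a cycle

$$(u,1)\to(u,2)\to\dots\to(u,a)\to(u,1).$$

If $i<N$, the edge $(u,a)\to(u,1)$ has probability $q$. For each letter $\ell$ such that $u\ell$ has positive probability, add an exit edge $(u,a)\to(u\ell,1)$ with probability

$$(1-q)\Pr(W_{i+1}=\ell\mid W_1\cdots W_i=u).$$

All other cycle edges have probability 1. Let $L(u,j)$ be the $j$-th set of the letter $u_i$, and label $(u,j)$ by the atomic propositions in $L(u,j)$.

The SCCs are the cycles, so the chain has the required shape. Its number of states is at most

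$$a\sum_{i=1}^N2^{a^2i}\le 2a\cdot2^{a^4n}\le2^{a^4(n+1)}.$$

A run from $(u,j)$ almost surely enters $N-i$ further cycles, and it visits every state of each of them. The letters of these cycles form a word distributed as $W_{i+1}\cdots W_N$ conditioned on the prefix $u$.

We show by induction on $\varphi$ that, at every state, $\varphi\in L(u,j)$ implies $(u,j)\models\varphi$. For literals, conjunctions and disjunctions this follows from the definition of a loop. Now let $\varphi$ be $P(\Phi)\rhd r$.

Suppose $\varphi\in\Delta(u_i)$. If the word of further cycles meets $\Phi$, then the run satisfies $\Phi$ by the induction hypothesis. For $\Phi=G\chi$ this also uses $\chi\in\bigcap u_i$. Hence (1) gives $(u,j)\models\varphi$.

Suppose $\varphi\notin\Delta(u_i)$. Then $\Phi=F\chi$ and $\chi\in L(u,j')$ for some $j'$, so $(u,j')\models\chi$. If $r<1$, this state is visited with probability at least $q>r$. If $r=1$, the definition of $\Delta$ lets us take $j'\ge j$, and the state is visited surely.

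Since $\psi\in\bigcup W_1$, some state satisfies $\psi$. ∎

## 4. From a model to a random word

**Proposition 2.** *Every finitely satisfiable formula $\psi$ of a progressive fragment $\mathcal L$ has a certificate.*

*Proof.* Fix a finite chain with a state $s_1\models\psi$. Fix also one progress loop for each pair $(s,X)$ to which progressiveness applies.

Call $F\varphi\in\Pi$ *settled* at $s$ if $\Pr_s(F\varphi)=0$, that is, if no state reachable from $s$ satisfies $\varphi$. Call $G\varphi\in\Pi$ *settled* at $s$ if $\Pr_s(G\varphi)=1$, that is, if all such states satisfy $\varphi$. The set $Z(s)$ of formulas settled at $s$ can only grow along a run.

**Step 1: reading loops off a run.** On a run from $s_1$ we mark positions called *checkpoints*. Checkpoint $i$ has a state $s_i$, a set $X_i$, and the chosen progress loop $\ell_i$ for $(s_i,X_i)$. Write $D_i=p(\Delta(\ell_i))$.

Checkpoint 1 is the initial position, with $X_1=UC_{s_1}(\{\psi\})$. By (P1), $\bigcup\ell_1$ contains $\psi$ or its update. In the latter case, add $\psi$ to each set that contains the update. The result is still a loop, has the same $D_1$, and satisfies (P2) and (P3). We need nothing else about $\ell_1$, so we may assume $\psi\in\bigcup\ell_1$.

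If $D_i$ contains no F-formula, checkpoint $i$ is the last. Otherwise, checkpoint $i+1$ is the first later position whose state $t$ satisfies

$$Z(t)\ne Z(s_i)\qquad\text{or}\qquad t\models\varphi\ \text{ for some }F\varphi\in D_i.\tag{2}$$

We then put $s_{i+1}=t$ and

$$X_{i+1}=UC_t\big(\{\,P(\Phi)\ge{\Pr}_t(\Phi)\ :\ \Phi\in D_i,\ {\Pr}_t(\Phi)>0\,\}\big).\tag{3}$$

By induction, every member of $\mathrm{sub}(X_i)$ lies in $\Sigma$ or has the form $P(\Phi)\ge r$ with $\Phi\in\Pi$. Thus $X_i\subseteq\mathcal L$, so $\ell_i$ exists, and $D_i\subseteq p(\mathrm{sub}(X_i))\subseteq\Pi$.

The required next checkpoint exists almost surely. To see this, take $F\varphi\in D_i$. By (P2) it is not settled at $s_i$. A state where it is settled therefore satisfies (2), and every other state can reach a state satisfying $\varphi$. So the set of states satisfying (2) is reachable from every state. In a finite chain, such a set is reached almost surely.

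**Step 2: there are at most $N$ checkpoints.** Put

$$E_i=\{F\varphi\in D_i:\ \varphi\text{ holds at some }t'\text{ reachable from }s_i\text{ with }Z(t')=Z(s_i)\}.$$

For a set $E$ of F-formulas, let $\mathrm{len}(E)$ be the sum of their lengths. We claim that

$$Z(s_{i+1})=Z(s_i)\quad\Longrightarrow\quad\mathrm{len}(E_{i+1})<\mathrm{len}(E_i).\tag{4}$$

Since $Z$ only grows, (4) makes the pairs $(|Z(s_i)|,\mathrm{len}(E_i))$ pairwise distinct. Their entries are nonnegative integers less than $a$ and $an$ respectively. So there are at most $a^2n=N$ checkpoints.

To prove (4), let $t=s_{i+1}$ and $H=\{F\chi\in D_i:t\models\chi\}$. Since $Z(t)=Z(s_i)$, we have $H\subseteq E_i$, and $H\ne\emptyset$ by (2). For a formula $\chi$ true at $t$, let

$$R(\chi)=\{F\varphi\in p(C_t(\{\chi\})):t\not\models\varphi\}.$$

Then $\mathrm{len}(R(\chi))\le|\chi|$, by induction on $\chi$:

- for a literal or a G-formula, $R(\chi)$ is empty;
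- for a conjunction or disjunction, it is the union of the sets $R$ of the operands true at $t$;
- for $\chi=F_{\rhd r}\varphi$, it is $R(\varphi)$ if $t\models\varphi$, and $\{F\varphi\}$ otherwise.

Now let $F\varphi\in E_{i+1}$, with witness $t'$. By (P3), $t\not\models\varphi$. Since $Z(t')=Z(t)$, the state $t'$ shows that $F\varphi\in\mathrm{cf}_t(\Delta(\ell_{i+1}))$. So $F\varphi\in p(X_{i+1})$ by (P4).

By (3), either $F\varphi\in R(\chi)$ for some $F\chi\in H$, or $F\varphi\in D_i$. In the second case $F\varphi\in E_i\setminus H$, with the same witness $t'$. Therefore

$$\mathrm{len}(E_{i+1})\ \le\ \mathrm{len}(E_i\setminus H)+\sum_{F\chi\in H}|\chi|\ =\ \mathrm{len}(E_i)-|H|,$$

which proves (4).

Let $m\le N$ be the index of the last checkpoint. For $m<i\le N$, define checkpoint $i$ to be checkpoint $m$ again, with the same state and loop.

**Step 3: the loops meet what the run satisfies.** We show that almost surely, for all $i\le N$ and $\Phi\in D_i$,

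$$\text{the run from checkpoint }i\text{ satisfies }\Phi\quad\Longrightarrow\quad\ell_{i+1}\cdots\ell_N\text{ meets }\Phi.\tag{5}$$

Discard the runs having a suffix that satisfies some $\Phi\in\Pi$ but starts in a state $t$ with $\Pr_t(\Phi)=0$. They form a null set. For the remaining runs we use downward induction on $i$.

If $i\ge m$, then $\Phi=G\varphi$ with $\varphi\in\bigcap\ell_m$, and all later loops equal $\ell_m$. So (5) holds.

Let $i<m$, and suppose the run from checkpoint $i$ satisfies $\Phi$. Then so does the run from checkpoint $i+1$. This is clear for $\Phi=G\varphi$. For $\Phi=F\varphi$, conditions (P3) and (2) show that $\varphi$ fails from checkpoint $i$ until just before checkpoint $i+1$.

Hence $\Pr_{s_{i+1}}(\Phi)>0$, and (3) and (P1) give $\Phi\in p(\bigcup\ell_{i+1})$. By the definitions of a loop and of $\Delta$:

- if $\Phi=G\varphi$, then $\varphi\in\bigcap\ell_{i+1}$ and $\Phi\in D_{i+1}$;
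- if $\Phi=F\varphi$, then $\varphi\in\bigcup\ell_{i+1}$ or $\Phi\in D_{i+1}$.

In both cases the induction hypothesis gives (5).

**Step 4: trimming and averaging.** We turn a loop $\ell=L_1,\dots,L_k$ into a letter $\ell^*$. For each $\varphi\in\Sigma$, select the last index $j$ with $\varphi\in L_j$, or $j=k$ if there is none. List the sets $L_j\cap\Sigma$ for these $a$ indices in nondecreasing order of $j$, keeping repetitions. Since $\Sigma$ is closed under subformulas, $\ell^*$ is a letter. Since the last occurrence of each formula of $\Sigma$ is kept,

$$\bigcup\ell^*=\Sigma\cap\bigcup\ell,\qquad\bigcap\ell^*\supseteq\Sigma\cap\bigcap\ell,\qquad\Delta(\ell^*)\subseteq\Delta(\ell).\tag{6}$$

Put $W_i=\ell_i^*$. Then $\psi\in\bigcup W_1$. To check (1), fix a prefix $u=u_1\cdots u_i$ of positive probability and a formula $P(\Phi)\rhd r$ in $\Delta(u_i)$.

Whether a position is checkpoint $i$ depends only on the path up to that position, and this path determines $\ell_1,\dots,\ell_i$. So, up to a null set, the event $W_1\cdots W_i=u$ is a countable disjoint union of events "the path up to checkpoint $i$ is $h$".

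Given such an $h$, the rest of the run is distributed as a run from $s_i$. By (6), the formula $P(\Phi)\rhd r$ belongs to $\Delta(\ell_i)$. Hence (5), (6) and (P2) give

$$\Pr(W_{i+1}\cdots W_N\text{ meets }\Phi\mid h)\ \ge\ {\Pr}_{s_i}(\Phi)\ \rhd\ r .$$

Averaging over $h$ preserves both $\ge r$ and $>r$. This proves (1). ∎

## 5. Proof of Theorems A and B

**Size and shape.** Propositions 1 and 2 give a model of the required shape with at most $2^{a^4(n+1)}$ states.

Each node in the syntax tree of $\psi$ has at most two children, and each branch has at most $a$ nodes. So $n+1\le2^a$, and for $a\ge2$,

$$2^{a^4(n+1)}\le2^{a^42^a}\le a^{a^{a+4}}.$$

If $a=1$, then $\psi$ is a literal and one state suffices.

**Decision procedure.** By the two propositions, $\psi\in\mathcal L$ is finitely satisfiable if and only if it has a certificate.

Introduce a variable $x_w\ge0$ for each word $w$ of $N$ letters with $\psi\in\bigcup w_1$. A *requirement* $c$ consists of a nonempty prefix $u=u_1\cdots u_i$ and a formula $P(\Phi)\rhd r$ in $\Delta(u_i)$. Call it *strict* if $\rhd$ is $>$. Associate with $c$ the linear forms

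$$g_c(x)=\sum_v x_{uv},\qquad f_c(x)=\Big(\sum_{v\text{ meets }\Phi}x_{uv}\Big)-r\,g_c(x).$$

A nonzero vector $x\ge0$ normalizes to a certificate exactly when

- $f_c(x)\ge0$ for every $c$, and
- $f_c(x)>0$ or $g_c(x)=0$ for every strict $c$.

Start with the cone $K=\{x\ge0: f_c(x)\ge0\text{ for all }c\}$. While some unmarked strict $c$ has $f_c$ identically zero on $K$, mark $c$ and add the equation $g_c(x)=0$ to the definition of $K$. No certificate is ever removed from $K$.

If $K=\{0\}$ at the end, there is no certificate. Otherwise take a nonzero point of $K$ and, for each unmarked strict $c$, add to it a point of $K$ with $f_c>0$. The sum is nonzero and satisfies both conditions, so a certificate exists.

Each test asks whether $K$ contains a point with $f_c(x)\ge1$, or one with $\sum_wx_w\ge1$. These are linear feasibility problems. The numbers of tests, variables and inequalities are all $2^{O(a^4n)}$. By [7], the total time is $2^{O(a^4n)}$ times a polynomial in the bit length of the thresholds.

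This is exponential in the size of a formula. Since $n<2^a$, it is at most doubly exponential in the size of a circuit. This proves Theorem B. Theorem A follows under either input encoding, because 2-EXPTIME is contained in 2-EXPSPACE. ∎
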